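\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\dd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Wave relations from exterior sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Cattaneo and Mnev that the boundary data of smooth solutions of the wave equation on a compact domain in the Minkowski plane form a Lagrangian subspace, provided the boundary has non-zero curvature at its light-like points. Data orthogonal to this subspace are extended to a solution by one explicit double integral. The proof uses only calculus and does not depend on the topology of the domain. An example shows that the curvature assumption cannot be omitted.
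\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This note concerns the evolution relation of the wave equation, in the sense of \cite{CMR}, and gives a direct proof of the main theorem of \cite{CM}. No result of either paper is assumed.

Let $D$ be a compact domain with smooth boundary $\gamma$ in the Minkowski plane $\RR^{1,1}$. The boundary data of a smooth function on $D$ are its restriction to $\gamma$ and its normal derivative there. Such pairs form a symplectic vector space $\Phi_\gamma$. The \emph{evolution relation} $L\subset\Phi_\gamma$ consists of the boundary data of the smooth solutions of
\[
\dd_x^2\phi-\dd_y^2\phi=0
\]
on $D$. It is called Lagrangian if it equals its symplectic orthogonal $L^\perp$. In Section~\ref{sec: main} we prove the following.

\begin{thm*}[Cattaneo--Mnev]
If the tangent to $\gamma$ is light-like at only finitely many points, and the curvature of $\gamma$ vanishes at none of them, then $L$ is Lagrangian.
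\end{thm*}

The inclusion $L\subset L^\perp$ is Green's formula, so the issue is the opposite inclusion. The only earlier proof we know is that of \cite[Section 4]{CM}. There, light rays define two piecewise smooth involutions of $\gamma$. These describe an auxiliary subspace $L^{\mathrm{glob}}\subset L$, coming from sums of single-valued left- and right-moving waves. Exact sequences give the dimensions of $L/L^{\mathrm{glob}}$ and $(L^{\mathrm{glob}})^\perp/L^{\mathrm{glob}}$, Poincar\'e duality shows that the second quotient is symplectic, and a dimension count concludes. That argument also uses a smooth extension property for functions invariant under the involutions, which is stated in \cite[Section 4.2.1]{CM} without proof.

Here we write the solution down instead. Given an element of $L^\perp$, take any $\phi\in C^\infty(D)$ with these boundary data. In light-cone coordinates $u,v$ the solution is
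\begin{equation}\label{formula}
\phi(u,v)-\iint_{D\cap\{u'\le u,\ v'\le v\}}\phi_{uv}(u',v')\,du'\,dv'.
\end{equation}
Orthogonality to the waves emitted by sources outside $D$ says that the integral vanishes outside $D$, so subtracting it does not change the boundary data (Lemma~\ref{lem: potential}). This one step replaces the involutions, the auxiliary subspace, the cohomology and the symplectic reduction. It remains to see that (\ref{formula}) is smooth (Lemma~\ref{lem: smooth}). This is the counterpart of the extension property in \cite{CM}, and we prove it in full.

Both steps build on known ideas. Testing against exterior sources is the duality argument familiar from approximation theorems of Runge type, cf.\ \cite{Mal}. Boundary data of solutions have also been described through orthogonality conditions by Burskii; see \cite[Section 2.3]{BZ} for the wave equation and \cite{Bur} for $L^2$-solutions of general equations. The test solutions in \cite{BZ} are polynomials, which would not suffice here (Section~\ref{sec: holes}). The elementary Lemma~\ref{lem: sqrt} is Whitney's lemma on even functions \cite{Whi}, together with a one-sided variant. The normal form at light-like points in which we apply it is standard, and is used for instance in \cite[Section 2.1]{DWZ}.

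\subsection{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec: boundary} recalls the setting of \cite{CM} and records Green's formula.
\item Section~\ref{sec: main} contains the proof of the theorem.
\item Section~\ref{sec: remarks}, which the proof does not use, explains how holes in $D$ are accounted for and shows that the theorem fails without the curvature assumption.
\end{itemize}

\section{Compact domains in the Minkowski plane: boundary structures}\label{sec: boundary}

The plane $\RR^{1,1}$ carries the metric $dx^2-dy^2$. The hypotheses on $D\subset\RR^{1,1}$ are the following.
\begin{enumerate}[(A)]
\item $D$ is a compact domain with smooth boundary $\gamma$. It may have holes and need not be connected.\label{A}
\item The set $I\subset\gamma$ of points with light-like tangent is finite.\label{B}
\item The curvature of $\gamma$ vanishes nowhere on $I$.\label{C}
\end{enumerate}
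As usual, a continuous function on $D$ is called smooth if it is smooth in the interior and all its partial derivatives extend continuously to $D$.\footnote{Since $\gamma$ is smooth, these are exactly the restrictions of smooth functions on the plane \cite{See}.}

\subsection{Phase space}
Let $n=\cos\theta\,\dd_x+\sin\theta\,\dd_y$ be the outward Euclidean unit normal to $\gamma$. Let $t$ be Euclidean arc length, oriented so that $\dd_t=-\sin\theta\,\dd_x+\cos\theta\,\dd_y$. The phase space is $\Phi_\gamma=C^\infty(\gamma)\times C^\infty(\gamma)$. The map
\[
\pi\colon C^\infty(D)\to\Phi_\gamma,\qquad \pi(\phi)=(\phi|_\gamma,\dd_n\phi|_\gamma),
\]
is onto, as one sees in a collar of $\gamma$. The symplectic form of \cite[Section 4.1]{CM} is
\begin{multline*}
\omega((\phi,\phi_n),(\psi,\psi_n))\\
=\int_\gamma\Big(\psi\,(\cos2\theta\;\phi_n-\sin2\theta\;\dd_t\phi)-\phi\,(\cos2\theta\;\psi_n-\sin2\theta\;\dd_t\psi)\Big)\,dt .
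\end{multline*}
As observed there, it is non-degenerate because $\cos2\theta$ vanishes only on the finite set $I$. Indeed, for $(\phi,\phi_n)$ in the kernel, pairing with all $(0,\psi_n)$ gives $\phi=0$, and pairing with all $(\psi,0)$ then gives $\phi_n=0$.

\subsection{Green's formula in light-cone coordinates}
Put $u=x+y$ and $v=x-y$, so that $\dd_x^2-\dd_y^2=4\,\dd_u\dd_v$. Subscripts $u,v$ denote partial derivatives, and $du\,dv$ denotes Lebesgue measure. The light-like lines are $u=\mathrm{const}$, which we call \emph{vertical}, and $v=\mathrm{const}$. Since $\cos2\theta\;\dd_n-\sin2\theta\;\dd_t=\cos\theta\,\dd_x-\sin\theta\,\dd_y$, the divergence theorem gives
\begin{equation}\label{green}
\omega(\pi(\phi),\pi(\psi))=2\int_D(\psi\,\phi_{uv}-\phi\,\psi_{uv})\,du\,dv,\qquad \phi,\psi\in C^\infty(D).
\end{equation}

\section{Evolution relation}\label{sec: main}

\subsection{Main theorem}
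Write
\[
EL_D=\{\psi\in C^\infty(D)\;|\;\psi_{uv}=0\},\qquad L=\pi(EL_D).
\]

\begin{thm}\label{thm}
Under assumptions (\ref{A}), (\ref{B}), (\ref{C}) one has $L=L^\perp$ in $(\Phi_\gamma,\omega)$.
\end{thm}

\subsection{Proof of Theorem \ref{thm}}

\begin{lemma}\label{lem: potential}
Let $f\in C^\infty(D)$ satisfy $\int_Df\psi\,du\,dv=0$ for all $\psi\in EL_D$. Extend $f$ by zero to the plane and set
\[
w(u,v)=\int_{-\infty}^u\int_{-\infty}^v f(u',v')\,dv'\,du'.
\]
Then $w\in C^1(\RR^2)$, with
\begin{equation}\label{dw}
w_u(u,v)=\int_{-\infty}^v f(u,v')\,dv',\qquad w_v(u,v)=\int_{-\infty}^u f(u',v)\,du',
\end{equation}
and $w=w_u=w_v=0$ on $\gamma$.
\end{lemma}

\begin{proof}
The function $f$ is bounded, compactly supported and continuous off $\gamma$. By (\ref{B}) and Rolle's theorem, each light-like line meets $\gamma$ in a finite set. Hence, by dominated convergence, both integrals in (\ref{dw}) are continuous in $(u,v)$. By Fubini's theorem they are the partial derivatives of $w$, so $w\in C^1(\RR^2)$.

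For $\chi\in C_c^\infty(\RR^2\setminus D)$, the function
\begin{equation}\label{test}
\psi(u,v)=\int_u^\infty\int_v^\infty\chi(u',v')\,dv'\,du'
\end{equation}
is smooth and satisfies $\psi_{uv}=\chi$. Thus $\psi|_D\in EL_D$, and Fubini's theorem gives
\[
\int_{\RR^2}w\chi\,du\,dv=\int_Df\psi\,du\,dv=0 .
\]
So $w$ vanishes on the open set $\RR^2\setminus D$. By continuity, $w$, $w_u$ and $w_v$ vanish on its closure, which contains $\gamma$.
\end{proof}

\begin{lemma}\label{lem: sqrt}
Let $h\in C^\infty(-\eps,\eps)$ be either even or zero on $(-\eps,0]$. Then $H(u)=h(\sqrt u)$ is smooth on $[0,\eps^2)$. In the second case $H$ and all its derivatives vanish at $0$.
\end{lemma}

\begin{proof}
In both cases $h'(0)=0$. Hence $(Th)(s)=h'(s)/(2s)=\frac12\int_0^1h''(\tau s)\,d\tau$ is smooth, and it is again even, respectively zero on $(-\eps,0]$. By induction, $H^{(j)}(u)=(T^jh)(\sqrt u)$ for $u>0$ and all $j\ge0$. As $u\to0$ this tends to $(T^jh)(0)$, which is zero in the second case.
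\end{proof}

\begin{lemma}\label{lem: smooth}
Let $F\colon D\to\RR$ be constant on every vertical segment contained in $D$. If $F|_\gamma$ is smooth, then $F\in C^\infty(D)$.
\end{lemma}

\begin{proof}
The points having no neighborhood in $D$ on which $F$ is smooth form a compact set. Suppose it is not empty. Choose a point $p$ in it with least $v$-coordinate, and translate $p$ to the origin. Then $F$ is smooth on $D\cap\{v<0\}$. We reach a contradiction by showing that $F$ is smooth near $p$.

If $p$ is an interior point, then $F(u,v)=F(u,-\eps)$ near $p$ for a small $\eps>0$, and this is smooth. If $p\in\gamma$ and the tangent at $p$ is not vertical, then near $p$ the boundary is a graph $v=k(u)$, and $F(u,v)=F(u,k(u))$ is smooth because $F|_\gamma$ is.

Suppose now that $p\in\gamma$ has vertical tangent. By (\ref{C}), near $p$ the boundary has the equation $u=\pm v^2k(v)$ with $k$ smooth and positive. Replacing $u$ by $-u$ if necessary, we take the sign to be $+$. We use $s=v\sqrt{k(v)}$ as a local coordinate in place of $v$; this preserves vertical segments and the sign of the second coordinate. We work in a small box $|u|<\eps^2$, $|s|\le\eps$, in which $\gamma$ is the parabola $u=s^2$ and $D$ is one of its two sides.

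\emph{Case $D=\{u\ge s^2\}$.} The vertical segment joining $(s^2,-s)$ to $(s^2,s)$ lies in $D$. So the smooth function $h(s)=F(s^2,s)$ is even, and $F(u,s)=h(\sqrt u)$. This is smooth by Lemma~\ref{lem: sqrt}.

\emph{Case $D=\{u\le s^2\}$.} The bottom edge of the box lies in $D\cap\{v<0\}$, so $G(u)=F(u,-\eps)$ is smooth. A point of $D$ with $u\le0$ or $s\le0$ is joined to the bottom edge by a vertical segment in $D$, so $F(u,s)=G(u)$ at such points. In particular, the smooth function $h(s)=F(s^2,s)-G(s^2)$ vanishes for $s\le0$. By Lemma~\ref{lem: sqrt}, the function $H(u)=h(\sqrt u)$, extended by zero to $u<0$, is smooth. Every remaining point $(u,s)$ of $D$ is joined to $(u,\sqrt u)$ by a vertical segment in $D$. Therefore
\[
F(u,s)=\begin{cases}G(u)&\text{on }D\cap\{s\le0\},\\ G(u)+H(u)&\text{on }D\cap\{s\ge0\}.\end{cases}
\]
These two pieces of $D$ meet only where $s=0$ and $u\le0$, and there $H$ vanishes with all its derivatives. Hence $F$ is smooth near $p$.
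\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Formula (\ref{green}) gives $L\subset L^\perp$. Conversely, write a given element of $L^\perp$ as $\pi(\phi)$ with $\phi\in C^\infty(D)$. By (\ref{green}), $f=\phi_{uv}$ satisfies the hypothesis of Lemma~\ref{lem: potential}. With $w$ as in that lemma, put $\tilde\phi=\phi-w|_D$. This is a $C^1$ function which agrees with $\phi$ on $\gamma$ together with its first derivatives.

Along a vertical segment in $D$, both $\phi_u$ and $w_u$ change by the integral of $f$ over the segment, see (\ref{dw}). So $\tilde\phi_u$ is constant on such segments. Its restriction to $\gamma$ is the smooth function $\phi_u|_\gamma$. By Lemma~\ref{lem: smooth}, $\tilde\phi_u$ is smooth on $D$. Exchanging $u$ and $v$ shows that $\tilde\phi_v$ is smooth too. Thus $\tilde\phi\in C^\infty(D)$ and $\tilde\phi_{uv}=0$, whence $\pi(\phi)=\pi(\tilde\phi)\in L$.
\end{proof}

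\section{Remarks}\label{sec: remarks}

\subsection{Domains with holes}\label{sec: holes}
For $\psi\in EL_D$ the 1-form $\psi_u\,du$ is closed on $D$. Its periods are the obstruction to splitting $\psi$ into single-valued left- and right-moving waves, and they are the reason cohomology enters \cite{CM}. For the solution (\ref{test}), Stokes' theorem shows that the period around a hole of $D$ is, up to sign, the integral of $\chi$ over that hole. So the test functions of Lemma~\ref{lem: potential} include the waves with non-zero periods, and no separate treatment is needed.

Solutions of the wave equation on the whole plane, such as polynomial ones, would not be enough. On a round annulus, take the boundary data of the function $u$ on the inner circle and zero data on the outer one. By Green's formula in the hole, this element of $\Phi_\gamma$ is orthogonal to the data of every solution on the plane. It is not in $L$, since a solution $\psi$ with these data would have $\psi_u=1$ at one end and $\psi_u=0$ at the other end of a vertical segment in $D$ joining the two circles.

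\subsection{An example without the curvature assumption}
Assumption (\ref{C}) was used only in Lemma~\ref{lem: smooth}. Cattaneo and Mnev point out that their extension property requires it. In fact it cannot be omitted from the theorem itself.

The domain $D=\{u^4+v^4\le1\}$ satisfies (\ref{A}) and (\ref{B}). The function $P(u)=(1-u^4)^{3/2}$ is $C^1$ on $D$, and on $\gamma$ we have
\[
P=v^6,\qquad P'=-6u^3v^2 .
\]
So its boundary data are smooth and define an element $b\in\Phi_\gamma$. Approximate $P$ in $C^1[-1,1]$ by polynomials in $u$. Their boundary data lie in $L\subset L^\perp$ and converge to $b$ in $C^1(\gamma)\times C^0(\gamma)$, so $b\in L^\perp$. If $b=\pi(\psi)$ with $\psi\in EL_D$, then $\psi_u=P'(u)$ on $\gamma$. The same then holds on all of $D$, because both sides are constant on vertical segments. This is impossible, since $P''$ is unbounded near $u=\pm1$. Hence $L\ne L^\perp$.

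In particular, for smooth fields, Conjecture~1.1 of \cite{CM} needs a hypothesis on the boundary even for convex domains in $\RR^{1,1}$.

\begin{thebibliography}{9}

\bibitem{Bur} V.~P.~Burskii, \emph{On the traces of the $L_2$-solution of a general linear differential equation in the domain}, arXiv:2606.21612.

\bibitem{BZ} V.~P.~Burskii, A.~S.~Zhedanov, \emph{On Dirichlet, Poncelet and Abel problems}, arXiv:0903.2531.

\bibitem{CM} A.~S.~Cattaneo, P.~Mnev, \emph{Wave relations}, Comm. Math. Phys. \textbf{332} (2014), 1083--1111; arXiv:1308.5592. Numbering refers to the arXiv version.

\bibitem{CMR} A.~S.~Cattaneo, P.~Mnev, N.~Reshetikhin, \emph{Classical and quantum Lagrangian field theories with boundary}, arXiv:1207.0239.

\bibitem{DWZ} S.~Dyatlov, J.~Wang, M.~Zworski, \emph{Mathematics of internal waves in a 2D aquarium}, arXiv:2112.10191.

\bibitem{Mal} B.~Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1956), 271--355.

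\bibitem{See} R.~T.~Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\bibitem{Whi} H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

\end{thebibliography}

\end{document}
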